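\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
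\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Hurwitz-Brill-Noether Theory for Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Galois cover of $\PP^1$ whose group is the Weyl group of a simple group $G$ has a Prym variety, which is stratified by the splitting types of $G$-bundles. We show that, for every simply branched cover, the splitting type loci are irreducible, normal, Cohen-Macaulay and of the expected dimension, in a range of codimensions that grows linearly with the number of branch points of each type. This follows from a smoothness theorem for the map from the Prym variety to the stack of $G$-bundles, valid over any base curve. We also compute the expected class of every splitting type locus as a weighted count of reduced words in the affine Weyl group, extending to all Dynkin types the formula conjectured by Cook-Powell and Jensen in type $A$.
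\end{abstract}

\section{Introduction}

A line bundle on a degree $k$ cover of $\PP^1$ pushes forward to a vector bundle of rank $k$. Hurwitz-Brill-Noether theory studies the loci in the Jacobian on which this vector bundle has a given splitting type. For a general cover these loci have the expected dimension, by a theorem of H.~Larson \cite{Larson} that was reproved tropically by Cook-Powell and Jensen \cite{CPJ}. The latter authors conjectured that the classes of the loci count reduced words in the affine symmetric group. E.~Larson, H.~Larson and Vogt proved this, together with normality, the Cohen-Macaulay property, and irreducibility in positive dimension \cite{LLV}. See \cite{Vogt} for a survey.

The appearance of the affine symmetric group suggests that this is the type $A$ case of a theory for all Dynkin types. The abelian varieties for such a theory are well known. They include classical Prym varieties in type $D$, and the Prym-Tyurin varieties of Kanev \cite{Kanev} in type $E$. Those of type $E_6$ include the general principally polarized abelian sixfold \cite{ADFIO}. Brill-Noether loci in Prym varieties of curves of fixed gonality have been studied tropically in \cite{CLRW}; see also \cite{Jensen}. In this paper we treat all types at once, without degeneration and without assuming that the cover is general.

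We work over $\CC$. Let $G$ be a simple, simply connected group of dimension $n$ and rank $r$, with root system $\Phi$ and Weyl group $W$. Let $X$ be a smooth projective curve of genus $q$. A \emph{simple $W$-cover} is a smooth connected Galois cover $\pi \colon C \to X$ with group $W$, each of whose nontrivial inertia groups is generated by a reflection. We write $b$ for the number of branch points. Each branch point determines a conjugacy class of reflections, and we let $\beta$ be the minimum, over the conjugacy classes of reflections in $W$, of the number of branch points in that class. If $G$ is simply laced, then $\beta = b$.

Let $P$ be a Prym variety of $\pi$, in the sense of Section~\ref{Sec:Prym}. It has dimension
\[
g = \tfrac{b}{2} + r(q-1),
\]
and each of its points determines a principal $G$-bundle on $X$. For $G = \mathrm{SL}_k$, this construction is the pushforward of line bundles.

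When $X = \PP^1$, a $G$-bundle is determined by its \emph{splitting type}, a dominant element $\mu$ of the coroot lattice. We obtain locally closed loci $W^{\mu}(P)$ and closed loci $\overline{W}^{\mu}(P)$ in $P$, of expected codimension
\[
\vert \mu \vert = \sum_{\alpha > 0} \max \{ 0, \langle \alpha , \mu \rangle - 1 \}.
\]

\begin{theorem}
\label{Thm:Main}
Let $P$ be a Prym variety of any simple $W$-cover of $\PP^1$. If $\beta \geq n^{2n}(2\vert \mu \vert + 1)$, then $\overline{W}^{\mu}(P)$ is irreducible, normal and Cohen-Macaulay, it is the closure of $W^{\mu}(P)$, and
\[
\dim \overline{W}^{\mu}(P) = g - \vert \mu \vert .
\]
\end{theorem}

A statement about every cover cannot hold for every $\mu$ (Example~\ref{Ex:Hitchin}). The range in Theorem~\ref{Thm:Main} is linear in $\beta$, but its constant is very far from what one expects for a general cover. In particular, we do not prove the full analogue of Larson's theorem, which would treat every $\mu$ on a general cover of simply laced type.

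\subsection{The Abelianization Map}

Over any base curve, the construction above gives a map $f$ from $P$ to the stack $\Bun_G$ of $G$-bundles on $X$. (Strictly speaking, $f$ is defined on a finite \'etale cover of $P$.) We write $\Sing f$ for the locus where it is not smooth. Theorem~\ref{Thm:Main} rests on the following result.

\begin{theorem}
\label{Thm:Smooth}
Let $P$ be a Prym variety of any simple $W$-cover of a curve of genus $q$, and let $k \geq 0$. If $\beta \geq n^{2n}(k+q+1)$, then $\Sing f$ has codimension greater than $k$ in $P$.
\end{theorem}

The case $k=0$ says that $f$ is dominant. For vector bundles, dominance was proved for certain spectral covers in \cite{BNR}, and the related conjecture of Beauville on the stability of pushforwards was proved for general covers in \cite{CLV}. Theorem~\ref{Thm:Smooth} applies to any condition of small codimension on $G$-bundles, and its proof also gives irreducibility.

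\begin{theorem}
\label{Thm:Substack}
Let $\cY \subset \Bun_G$ be an irreducible normal closed substack of codimension $u \geq 1$. If $\beta \geq n^{2n}(2u+q+1)$ and $f^{-1}(\cY)$ is nonempty, then $f^{-1}(\cY)$ is irreducible and generically reduced of codimension $u$. If moreover $\cY$ is Cohen-Macaulay, then $f^{-1}(\cY)$ is normal and Cohen-Macaulay.
\end{theorem}

The idea of the proofs is as follows. A point of $P$ is a $G$-bundle $E$ together with a family $\fc \subset \ad E$ of abelian subalgebras. On a subvariety of small codimension we may fix $E$ and still move $\fc$ in many directions. The covectors that annihilate all of these motions form a subbundle $N \subset \ad E$ of nearly maximal degree. Such subbundles have few moduli, so we may fix $N$ as well. The new annihilator then contains $N + [\fc , N]$. After boundedly many repetitions we reach a subbundle that is stable under $\fc$, and a nonzero subbundle of this kind has very negative degree.

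Bounding special loci by their tangent spaces goes back to Martens \cite{Martens}, and studying a large family of sections through the directions it sweeps out is familiar from the theory of non-free curves \cite{LRT}. Our use of the difference map in Section~\ref{Sec:Irred} is in the spirit of \cite{Debarre}.

\subsection{Numerical Classes}

We return to $X = \PP^1$. Let $s_0, \ldots , s_r$ be the simple reflections of the affine Weyl group, and let $a_0^{\vee} = 1, a_1^{\vee}, \ldots , a_r^{\vee}$ be the comarks. Thus $\sum_{i \geq 1} a_i^{\vee} \alpha_i^{\vee}$ is the coroot of the highest root. The shortest element $w_{\mu}$ of the double coset $W t_{\mu} W$ has length $\vert \mu \vert$. Define
\[
R(\mu) = \sum a_{i_1}^{\vee} a_{i_2}^{\vee} \cdots a_{i_{\vert \mu \vert}}^{\vee} ,
\]
where the sum is over all reduced words $w_{\mu} = s_{i_1} s_{i_2} \cdots s_{i_{\vert \mu \vert}}$. Let $\overline{\cB}^{\mu} \subset \Bun_G$ be the closure of the locus of bundles of type $\mu$, and let $\theta \in H^2 (P, \QQ)$ be the pullback of the class of the divisor of nontrivial bundles. The next result needs no hypothesis on $\beta$.

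\begin{theorem}
\label{Thm:Class}
Let $P$ be a Prym variety of any simple $W$-cover of $\PP^1$. Then $\theta$ is ample, and for every $\mu$ we have
\[
f^* \left[ \overline{\cB}^{\mu} \right] = \frac{R(\mu)}{\vert \mu \vert !} \, \theta^{\vert \mu \vert}
\]
in rational cohomology. This is the class of $\overline{W}^{\mu}(P)$ whenever that locus has the expected dimension.
\end{theorem}

In type $A$ all comarks are 1, and we recover the formula of \cite{CPJ, LLV} for splitting types of degree zero. Section~\ref{Sec:Examples} contains examples in other types.

\section{Preliminaries}

\subsection{Prym Varieties}
\label{Sec:Prym}

We recall what we need from \cite{DG}; see also \cite{Faltings}. Let $T \subset G$ be a maximal torus, with Lie algebras $\ft \subset \fg$, and let $\Lambda$ be the coroot lattice. We identify $\ad E$ with its dual using the Killing form $( \, , \, )$.

\begin{definition}
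An \emph{abelianization} of a $G$-bundle $E$ along $\pi$ consists of a subbundle $\fc \subset \ad E$ whose fibers are centralizers of regular elements, and a $W$-equivariant isomorphism over $X$ from $C$ to the scheme of Borel subalgebras of $\ad E$ that contain $\fc$.
\end{definition}

The main theorem of \cite{DG} says that abelianized bundles form a gerbe over $X$, banded by a smooth commutative group scheme $\cJ$ that is open in $(\pi_* T)^W$. In particular, any two abelianized bundles are locally isomorphic, also in families. The Lie algebra of $\cJ$ is
\[
\fc_{\pi} = (\pi_* \cO_C \otimes \ft )^W ,
\]
and every abelianization comes with a canonical isomorphism $j \colon \fc_{\pi} \to \fc$. The tautological Borel reduction of $\pi^* E$ induces a $T$-bundle $\cL$ on $C$. Twisting by a $\cJ$-torsor changes $\cL$ by the associated $W$-equivariant $T$-bundle.

Away from the branch points, $\fc$ is a bundle of Cartan subalgebras. Near a branch point with reflection $s_{\alpha}$ and local coordinate $z$, we have the local model
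\begin{equation}
\label{eq:local}
\ad E = \fg \otimes \cO , \qquad \fc = (\ker \alpha \otimes \cO ) \oplus \cO \cdot (e_{\alpha} + z e_{-\alpha}) ,
\end{equation}
where $\ker \alpha \subset \ft$ and $e_{\pm \alpha}$ are root vectors. The discriminant of the Killing form on $\fc$ therefore has a simple zero at each branch point and no other zeros. Hence
\begin{equation}
\label{eq:degree}
\deg \fc = -\tfrac{b}{2}, \qquad \deg (\ad E / \fc ) = \tfrac{b}{2} .
\end{equation}
Since $H^0 (\fc_{\pi}) = \ft^W = 0$, Riemann-Roch gives $h^1 (\fc_{\pi}) = g$.

A \emph{Prym variety} $P$ of $\pi$ is a connected component of the coarse moduli space of abelianized bundles. It is a torsor under an abelian variety with Lie algebra $H^1 (\fc_{\pi})$, and $\cL$ defines a finite map from $P$ onto a translate of the identity component of $(\Jac (C) \otimes \Lambda )^W$. The moduli stack is a gerbe over $P$ with finite abelian band, so it acquires a section after an isogeny. Each of our theorems descends along a finite \'etale cover. We may therefore replace $P$ by such a cover, and assume that it is an abelian variety with a morphism $f \colon P \to \Bun_G$.

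The differential of $f$ is the map $H^1 (\fc ) \to H^1 (\ad E)$ induced by the inclusion. It follows that
\begin{equation}
\label{eq:smooth}
f \text{ is smooth at } (E, \fc ) \iff H^1 (X, \ad E / \fc ) = 0 .
\end{equation}

For a fixed bundle $E$, let $S(E)$ be the fiber of $f$ over $E$. This is the scheme of pairs consisting of a point of $P$ and an isomorphism of its underlying bundle with $E$. Each $s \in S(E)$ gives an embedding $j_s \colon \fc_{\pi} \to \ad E$ with image $\fc_s$. A first order deformation of $s$ is given locally by conjugation by $1 + \epsilon \xi$, where $\xi$ is unique modulo $\fc_s$. Thus
\begin{equation}
\label{eq:tangent}
T_s S(E) = H^0 (X, \ad E / \fc_s ), \qquad \partial_{\xi} \, j_s (c) = [\xi , j_s (c)]
\end{equation}
for every tangent vector $\xi$ and every local section $c$ of $\fc_{\pi}$.

\subsection{Vector Bundles}

For a vector bundle $V$ on $X$, let $D(V) \geq 0$ be the largest degree of a subsheaf of $V$. This is the degree of the part of nonnegative slope in the Harder-Narasimhan filtration. We use two elementary bounds:
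\begin{align}
h^0 (V) &\leq \deg V + \rk V && \text{if $V$ is generically generated by its sections,} \label{eq:ggg} \\
h^0 (V) &\leq (a+1) \rk V && \text{if all Harder-Narasimhan slopes of $V$ are at most $a$, and $a \geq 0$.} \label{eq:slope}
\end{align}

\begin{lemma}
\label{Lem:Quot}
Let $V$ have rank $n$, let $\delta \geq 1$, and let $N \subset V$ be a subbundle with $\deg N \geq D(V) - \delta$. Then the Quot scheme of $V$ has dimension at most $\frac{3}{4} n^2 \delta$ at the point $V/N$.
\end{lemma}

\begin{proof}
If $N$ had a quotient bundle of slope less than $-\delta$, the kernel would have degree greater than $D(V)$. If $V/N$ had a subbundle of slope greater than $\delta$, its preimage in $V$ would have degree greater than $D(V)$. All slopes of $N^{\vee} \otimes V/N$ are therefore at most $2 \delta$. This bundle has rank at most $n^2/4$, so by (\ref{eq:slope}) the tangent space $\Hom (N, V/N)$ has dimension at most $(2 \delta + 1) n^2 / 4$.
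\end{proof}

For a $G$-bundle $E$ we abbreviate $D(E) = D(\ad E)$. The part of $\ad E$ of nonnegative slope is the parabolic subalgebra bundle $\fp$ of the canonical reduction of $E$. The Harder-Narasimhan stratum of $\Bun_G$ containing $E$ is locally closed and smooth, of dimension
\begin{equation}
\label{eq:HN}
- \chi (\fp ) = - D(E) + (q-1) \rk \fp .
\end{equation}
See \cite{AB, Schieder}.

\subsection{Splitting Types}
\label{Sec:Split}

Let $X = \PP^1$. The bundles of type $\mu$ form a smooth locally closed substack $\cB^{\mu} \subset \Bun_G$ of codimension $h^1 (\ad E) = \vert \mu \vert$. We give its closure the reduced structure, and define the schemes
\[
W^{\mu}(P) = f^{-1} (\cB^{\mu}), \qquad \overline{W}^{\mu}(P) = f^{-1} (\overline{\cB}^{\mu}) .
\]
The preimage of $\overline{\cB}^{\mu}$ in Kashiwara's thick flag manifold is a Schubert variety of finite codimension. These are normal and Cohen-Macaulay by \cite{KS}, and hence so is $\overline{\cB}^{\mu}$.

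\section{Large Families of Abelianizations}
\label{Sec:Families}

In this section we fix a $G$-bundle $E$ on $X$ and study subvarieties of $S(E)$. Subvarieties are irreducible, reduced and locally closed.

\begin{definition}
Let $\delta \geq 1$. A subvariety $Z \subset S(E)$ has \emph{defect at most $\delta$} if
\[
\dim Z \geq \tfrac{b}{2} + D(E) + n - \delta .
\]
\end{definition}

The term $D(E)$ accounts for the automorphisms of an unstable bundle. Because of it, none of our estimates will depend on how unstable $E$ is.

\begin{lemma}
\label{Lem:Lift}
Let $V \subset P$ be a subvariety of codimension at most $k$. Then there is a bundle $E$ and a subvariety $Z \subset S(E)$ of defect at most $k + n(q+1)$ whose image in $P$ lies in $V$.
\end{lemma}

\begin{proof}
After shrinking $V$, we may assume that it maps to a single Harder-Narasimhan stratum. Let $E$ be a bundle in the image, and let $Z$ be a component of the fiber of $V$ over $E$. By (\ref{eq:HN}),
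\[
\dim Z \geq g - k + D(E) - (q-1) \rk \fp = \tfrac{b}{2} + D(E) - k - (q-1)(\rk \fp - r) \geq \tfrac{b}{2} + D(E) - k - nq . \qedhere
\]
\end{proof}

For a subvariety $Z \subset S(E)$ and a smooth point $s \in Z$, define
\[
N(Z,s) = \left\{ \nu \in \fc_s^{\perp} \ \middle\vert \ (\nu , \xi ) = 0 \text{ for all } \xi \in T_s Z \right\} \subset \ad E .
\]
This is the kernel of a map of vector bundles, so it is a subbundle. It is zero if and only if $T_s Z$ generically generates $\ad E / \fc_s$.

\begin{lemma}
\label{Lem:Degree}
If $Z$ has defect at most $\delta$, then $\deg N(Z,s) \geq D(E) - \delta$.
\end{lemma}

\begin{proof}
Let $F \subset \ad E / \fc_s$ be the saturation of the subsheaf generated by $T_s Z$. Since $T_s Z \subset H^0 (F)$, the bound (\ref{eq:ggg}) gives $\deg F \geq \dim Z - n$. The bundle $N(Z,s)$ is dual to $(\ad E / \fc_s ) / F$. By (\ref{eq:degree}), its degree is
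\[
\deg F - \tfrac{b}{2} \geq \dim Z - n - \tfrac{b}{2} \geq D(E) - \delta . \qedhere
\]
\end{proof}

The next lemma is where the monodromy of the cover is used.

\begin{lemma}
\label{Lem:Stable}
Let $\fc$ be an abelianization of $E$, and let $N \subset \fc^{\perp}$ be a nonzero subbundle with $[\fc , N] \subset N$. Then $\deg N \leq - \beta / 2$.
\end{lemma}

\begin{proof}
Away from the ramification points, $\pi^* \fc^{\perp}$ is the direct sum of the root line bundles. Since $N$ is stable under $\fc$ and $C$ is connected, $\pi^* N$ is the sum of those indexed by a nonempty subset $\Psi \subset \Phi$. Since $N$ is defined on $X$, the set $\Psi$ is $W$-invariant. In particular $\Psi = - \Psi$, so the Killing form on $N$ is generically nondegenerate. Its discriminant is a nonzero section of $(\det N)^{-2}$.

There are at least $\beta$ branch points whose reflection is $s_{\alpha}$ with $\alpha \in \Psi$. Consider the model (\ref{eq:local}) at such a point $x$. For $z \neq 0$, the vector $e_{\alpha} - z e_{-\alpha}$ lies in the copy of $\mathfrak{sl}_2$ attached to $\alpha$ and is orthogonal to $\fc$. It thus lies in the sum of two root spaces of $\fc$ whose roots have the same length as $\alpha$, and hence in $N$. As $N$ is saturated, we get $e_{\alpha} \in N_x$. But $e_{\alpha}$ also lies in $\fc_x$, which is orthogonal to $N_x$. So the discriminant vanishes at $x$, and $-2 \deg N \geq \beta$.
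\end{proof}

\begin{proposition}
\label{Prop:Generate}
Let $Z \subset S(E)$ have defect at most $\delta$, and suppose that $\beta > 2 n^{2n-4} \delta$. Then $N(Z,s) = 0$ for general $s \in Z$.
\end{proposition}

\begin{proof}
We construct smooth subvarieties $Z_0 \supset Z_1 \supset \cdots$ such that $Z_i$ has defect at most $\delta_i = n^{2i} \delta$, and such that $s \mapsto N(Z_i , s)$ is a morphism from $Z_i$ to a Quot scheme of $\ad E$. By generic flatness, the second condition holds on a dense open subset of any subvariety. We take $Z_0$ to be such a subset of $Z$.

Given $Z_i$, Lemmas~\ref{Lem:Degree} and~\ref{Lem:Quot} show that its image in the Quot scheme has dimension at most $\frac{3}{4} n^2 \delta_i$. Choose a subbundle $N_i$ in the image, and let $Z_{i+1}$ be a suitable dense open subset of a component of the fiber over $N_i$. Its defect is at most $\delta_i + \frac{3}{4} n^2 \delta_i \leq \delta_{i+1}$, since $n \geq 3$.

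We claim that, for $s \in Z_{i+1}$,
\begin{equation}
\label{eq:grow}
N_i + [\fc_s , N_i ] \subset N(Z_{i+1}, s) .
\end{equation}
Since $T_s Z_{i+1} \subset T_s Z_i$, the right side contains $N(Z_i , s) = N_i$. Now let $\nu$ and $c$ be local sections of $N_i$ and $\fc_{\pi}$. The pairing $(\nu , j_s (c))$ vanishes for all $s \in Z_{i+1}$. Differentiating along $\xi \in T_s Z_{i+1}$ and using (\ref{eq:tangent}), we find
\[
0 = (\nu , [\xi , j_s (c)]) = ([j_s (c), \nu ], \xi ) .
\]
Also $[j_s (c), \nu ] \in \fc_s^{\perp}$, because $\fc_s$ is abelian. This proves (\ref{eq:grow}).

Suppose that $N_0 \neq 0$. The ranks of $N_0 \subset N_1 \subset \cdots \subset N_{n-1}$ lie between $1$ and $n-1$, so $N_i = N_{i+1}$ for some $i \leq n-2$. Choose $s \in Z_{i+1}$ with $N(Z_{i+1}, s) = N_{i+1}$. By (\ref{eq:grow}), the subbundle $N_i$ is stable under $\fc_s$. Lemmas~\ref{Lem:Stable} and~\ref{Lem:Degree} give
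\[
- \tfrac{\beta}{2} \geq \deg N_i \geq D(E) - \delta_i \geq - n^{2n-4} \delta ,
\]
contrary to our hypothesis. Hence $N_0 = 0$. Since the rank of $N(Z_0 , s)$ is constant on $Z_0$, the result follows.
\end{proof}

As $6 n^{2n-3} < n^{2n}$, Proposition~\ref{Prop:Generate} applies whenever
\begin{equation}
\label{eq:range}
\beta \geq n^{2n} (k+q+1) \quad \text{and} \quad \delta \leq 3n (k+q+1)
\end{equation}
for some $k \geq 0$.

\section{Smoothness of the Abelianization Map}

\begin{proof}[Proof of Theorem~\ref{Thm:Smooth}]
Suppose that $\Sing f$ has a component of codimension at most $k$. By Lemma~\ref{Lem:Lift}, there is a subvariety $Z \subset S(E)$ lying over $\Sing f$, of defect at most $k + n(q+1)$.

Let $\Delta$ be a divisor of $2q$ distinct points of $X$, none of them a branch point. For $x \in \Delta$, the Cartan subalgebras of $\ad E_x$ form a variety of dimension less than $n$. There is therefore a subvariety $Z' \subset Z$, of defect at most $k + n(3q+1)$, on which the fibers of $\fc_s$ over $\Delta$ are constant. A Cartan subalgebra is its own normalizer, so (\ref{eq:tangent}) shows that every $\xi \in T_s Z'$ vanishes along $\Delta$.

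By (\ref{eq:range}) and Proposition~\ref{Prop:Generate}, the space $T_s Z'$ generically generates $\ad E / \fc_s$ for general $s \in Z'$. We obtain a generically surjective map
\[
T_s Z' \otimes \cO_X (\Delta ) \to \ad E / \fc_s ,
\]
which induces a surjection on $H^1$. Since $\deg \Delta > 2q-2$, we conclude that $H^1 (\ad E / \fc_s ) = 0$. By (\ref{eq:smooth}), the image of $s$ is not in $\Sing f$, a contradiction.
\end{proof}

\section{Irreducibility}
\label{Sec:Irred}

Throughout this section, $\cY$ and $\beta$ are as in Theorem~\ref{Thm:Substack}. By Theorem~\ref{Thm:Smooth}, the codimension of $\Sing f$ is greater than $2u$.

\begin{lemma}
\label{Lem:Disjoint}
The scheme $f^{-1}(\cY )$ is generically reduced of pure codimension $u$, and its irreducible components are pairwise disjoint. If $\cY$ is Cohen-Macaulay, then $f^{-1}(\cY )$ is normal and Cohen-Macaulay.
\end{lemma}

\begin{proof}
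Since $\Bun_G$ is smooth, every component of $f^{-1}(\cY )$ has codimension at most $u$, so none lies in $\Sing f$. Away from $\Sing f$, the scheme $f^{-1}(\cY )$ is smooth over $\cY$, hence normal of codimension $u$. If two components met, their intersection would have codimension at most $2u$ in the smooth variety $P$. It would then contain a point outside $\Sing f$, contradicting normality at that point.

Under a morphism of smooth stacks, the preimage of a Cohen-Macaulay substack is Cohen-Macaulay provided that it has the same codimension. Since $\Sing f$ has codimension at least $u+2$ in $P$, normality then follows from Serre's criterion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Substack}]
By Lemma~\ref{Lem:Disjoint}, it remains to show that $f^{-1}(\cY )$ does not have two disjoint components $Y_1$ and $Y_2$. Suppose that it does. Then the closed subvariety $Y_1 - Y_2 \subset P$ does not contain the origin, so it is proper.

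Let $Y_i^{\circ} \subset Y_i$ be the dense open set of points that lie outside $\Sing f$ and map to smooth points of $\cY$. Choose a smooth point $y$ of $Y_1 - Y_2$ in the image of $Y_1^{\circ} \times Y_2^{\circ}$. Choose also a nonzero translation-invariant 1-form
\[
\omega \in H^1 (\fc_{\pi})^{\vee} = H^0 (\fc_{\pi}^{\vee} \otimes K_X )
\]
that vanishes on $T_y (Y_1 - Y_2 )$. Let $V$ be a component of $Y_1^{\circ} \cap (y + Y_2^{\circ})$. It has codimension at most $2u$ in $P$. At each point of $V$, the tangent space to $Y_1$ is contained in $T_y (Y_1 - Y_2 )$, so $\omega$ is conormal to $Y_1$ along $V$.

By Lemma~\ref{Lem:Lift}, there is a subvariety $Z \subset S(E)$ over $V$ of defect at most $2u + n(q+1)$. Let $U \subset H^0 (\ad E \otimes K_X )$ be the conormal space to $\cY$ at $E$, which has dimension $u$. Since $f$ is smooth along $V$, for each $s \in Z$ there is a unique $\phi_s \in U$ that pulls back to $\omega$. Passing to a fiber of the morphism $s \mapsto \phi_s$, we obtain a nonzero $\phi \in U$ and a subvariety $Z' \subset Z$, of defect at most $3u + n(q+1)$, such that
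\begin{equation}
\label{eq:conormal}
(\phi , j_s (c)) = \omega (c) \quad \text{for all } s \in Z' \text{ and all local sections } c \text{ of } \fc_{\pi} .
\end{equation}
By (\ref{eq:range}) with $k = 2u$ and Proposition~\ref{Prop:Generate}, we may shrink $Z'$ so that $N(Z',s) = 0$ for all $s \in Z'$.

Differentiating (\ref{eq:conormal}) shows that $[j_s (c), \phi ]$ lies in $N(Z',s) \otimes K_X = 0$. Over the generic point of $X$, the section $\phi$ thus lies in the Cartan subalgebra $\fc_s \otimes K_X$, and we may write $\phi = j_s (c_s )$. The pullback of the Killing form under $j_s$ is generically nondegenerate and independent of $s$, so (\ref{eq:conormal}) shows that $c_s$ is independent of $s$. Differentiating once more, we get $[\xi , \phi ] = 0$ for all $\xi \in T_s Z'$. These vectors generically generate $\ad E$ modulo $\fc_s$. Hence $\phi$ takes values in the center of $\fg$, which is zero. This is a contradiction.
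\end{proof}

\section{Classes of Splitting Type Loci}
\label{Sec:Class}

From now on $X = \PP^1$, and cohomology has rational coefficients.

\subsection{Characteristic Classes}

Let $p_1 , \ldots , p_r$ be homogeneous generators of the $W$-invariant polynomials on $\ft$, of degrees $d_1 = 2$ and $d_i > 2$ for $i > 1$. Write the characteristic classes of the universal bundle on $\PP^1 \times \Bun_G$ as
\[
p_i = 1 \otimes x_i + [\mathrm{pt}] \otimes y_i , \qquad x_i \in H^{2 d_i}(\Bun_G ), \quad y_i \in H^{2 d_i - 2}(\Bun_G ) .
\]
The classes $x_i$ and $y_i$ generate the ring $H^* (\Bun_G )$ \cite{AB, HS}. We scale $p_1$ so that $y_1$ is the class of the divisor of nontrivial bundles, and thus $\theta = f^* y_1$. Let $I$ be the ideal generated by $x_1 , \ldots , x_r$ and $y_2 , \ldots , y_r$.

\begin{lemma}
\label{Lem:Vanish}
The map $f^*$ vanishes on $I$, and $\theta$ is ample.
\end{lemma}

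\begin{proof}
Consider the $T$-bundle $\cL$ on $C \times P$ and its class $c_1 (\cL ) \in \Lambda \otimes H^2 (C \times P)$. The bundle $\cL$ differs from a bundle pulled back from $C$ by a $W$-equivariant one. The K\"unneth component of $c_1 (\cL )$ in $\Lambda \otimes H^0 (C) \otimes H^2 (P)$ is therefore $W$-invariant, and so it is zero. In other words,
\[
c_1 (\cL ) \in \Lambda \otimes H^{>0}(C) \otimes H^* (P) .
\]
A product of two classes in $H^{>0}(C) \otimes H^* (P)$ lies in $H^2 (C) \otimes H^* (P)$, and a product of three vanishes. The pullback of $p_i$ to $C \times P$ is $p_i (c_1 (\cL ))$, and $\pi^*$ is injective. This proves the first claim.

The class $y_1$ is a positive multiple of $- c_1 (\det R\Gamma (\ad E))$. The bundle $\pi^* \ad E$ has a filtration whose nontrivial graded pieces are the line bundles $\cL_{\alpha}$ associated to the roots. By Grothendieck-Riemann-Roch, $\theta$ is a positive multiple of
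\[
- \frac{1}{2} \sum_{\alpha \in \Phi} \int_C c_1 (\cL_{\alpha})^2 = \sum_{\alpha \in \Phi} \ell_{\alpha}^* \Theta ,
\]
where $\ell_{\alpha} \colon P \to \Pic (C)$ classifies $\cL_{\alpha}$ and $\Theta$ is the principal polarization. The product of the maps $\ell_{\alpha}$ is finite, so this class is ample.
\end{proof}

\subsection{The Affine Grassmannian}

Let $\mathrm{Gr}$ be the affine Grassmannian of $G$, with its natural map $h \colon \mathrm{Gr} \to \Bun_G$. It is homotopy equivalent to the group $\Omega K$ of based loops in a maximal compact subgroup $K \subset G$, so its homology is a ring. This ring has a basis of Schubert classes $\sigma_v$, indexed by the elements $v$ of the affine Weyl group that are shortest in their cosets $vW$. We use the following two facts.

\begin{enumerate}
\item The Birkhoff and Bruhat decompositions are dual \cite[Chapter~8]{PS}. Specifically, if $v$ has length $\vert \mu \vert$, then $\langle h^* [\overline{\cB}^{\mu}], \sigma_v \rangle$ is 1 for $v = w_{\mu}$ and 0 otherwise.
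\item The homology Chevalley formula \cite{LS} states that
\[
\sigma_{s_0} \cdot \sigma_v = \sum a_i^{\vee} \sigma_{s_i v} ,
\]
where the sum is over all $i$ such that $s_i v$ is longer than $v$ and is shortest in its coset.
\end{enumerate}

Iterating (2) and applying (1), we see that
\begin{equation}
\label{eq:count}
\left\langle h^* [\overline{\cB}^{\mu}], \sigma_{s_0}^{\vert \mu \vert} \right\rangle = R(\mu ) .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:Class}]
Let $m = \vert \mu \vert$. There is a rational number $\lambda$ such that $[\overline{\cB}^{\mu}] \equiv \lambda y_1^m \pmod{I}$. By Lemma~\ref{Lem:Vanish}, we have $f^* [\overline{\cB}^{\mu}] = \lambda \theta^m$.

To find $\lambda$, let $\psi \colon (S^2 )^m \to \Omega K$ be the product of $m$ copies of the Schubert curve. It represents $\sigma_{s_0}^m$. The universal bundle on $\PP^1 \times \mathrm{Gr}$ is classified by the map $S^2 \wedge \Omega K \to BK$ adjoint to the equivalence $\Omega K \simeq \Omega^2 BK$. Hence $h^* x_i = 0$, and $h^* y_i$ is the double cohomology suspension of $p_i$, which is primitive. It follows that $\psi^* h^* y_i$ is the sum of its restrictions to the $m$ factors. For $i > 1$ these restrictions vanish for reasons of degree. For $i = 1$, each is the class of a point, by (1).

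Thus $\psi^* h^*$ vanishes on $I$, and $\psi^* h^* y_1^m$ has degree $m!$. By (\ref{eq:count}), we obtain $R(\mu ) = \lambda \cdot m!$. The last assertion of the theorem holds because $\overline{\cB}^{\mu}$ is Cohen-Macaulay.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The hypothesis implies that $g \geq \beta / 2 - r \geq \vert \mu \vert$. Since $\theta$ is ample and $R(\mu ) > 0$, the class in Theorem~\ref{Thm:Class} is nonzero, so $\overline{W}^{\mu}(P)$ is nonempty. If $\mu = 0$, it is all of $P$. Otherwise $\overline{\cB}^{\mu}$ is normal and Cohen-Macaulay of positive codimension, and Theorem~\ref{Thm:Substack} shows that $\overline{W}^{\mu}(P)$ is irreducible, normal and Cohen-Macaulay of codimension $\vert \mu \vert$. In both cases $f$ is smooth at its generic point by Theorem~\ref{Thm:Smooth}, so this point maps to $\cB^{\mu}$.
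\end{proof}

\subsection{Examples}
\label{Sec:Examples}

\begin{example}
Let $G = \mathrm{Spin}_{2r}$ with $r \geq 5$, and let $\mu = (1,1,1,1,0, \ldots , 0)$. Then $w_{\mu} = s_0 s_2 s_1 s_3 s_2 s_0$. This element has two reduced words, each of weight 8, so the class is
\[
\frac{16}{6!} \, \theta^6 = \frac{\theta^6}{45} .
\]
This agrees with the formula of De Concini and Pragacz \cite{DCP} for the Prym-Brill-Noether locus $V^3$. An unweighted count of reduced words would be off by a factor of 8.
\end{example}

\begin{example}
Let $G$ be of type $E_6$, $E_7$ or $E_8$, and let $\mu$ be the dominant sum of two orthogonal coroots. A reduced word for $w_{\mu}$ runs along the Dynkin diagram from the affine node to the trivalent node, visits the two other neighbors of that node in either order, and returns along the same path. We obtain the following table.
\[
\begin{array}{c|c|c|c}
G & \vert \mu \vert & R(\mu ) & \text{class} \\ \hline
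E_6 & 8 & 2 \cdot (3!)^2 \cdot 2 \cdot 2 & \theta^{8} / 140 \\
E_7 & 10 & 2 \cdot (4!)^2 \cdot 2 \cdot 3 & \theta^{10} / 525 \\
E_8 & 14 & 2 \cdot (6!)^2 \cdot 3 \cdot 4 & \theta^{14} / 7007
\end{array}
\]
By Theorem~\ref{Thm:Main}, every Prym variety of one of these types and of sufficiently large dimension contains an irreducible normal subvariety of the stated class. These are the exceptional counterparts of $W^1_{g-1}$, of class $\theta^4 / 12$, and of $V^3$.
\end{example}

\begin{example}
\label{Ex:Hitchin}
Let $r \geq 2$, and let $d$ be a large even integer. A general point of the Hitchin base $\bigoplus_i H^0 (\PP^1 , \cO (d d_i ))$ defines a simple $W$-cover with $b = d \vert \Phi \vert$. The Kostant section gives an abelianized bundle of type $\mu = d \rho^{\vee}$, where $\rho^{\vee}$ is half the sum of the positive coroots. Since some positive root has height greater than 1, we have
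\[
\vert \mu \vert = \sum_{\alpha > 0} (d \cdot \mathrm{ht} (\alpha ) - 1) > \tfrac{d}{2} \vert \Phi \vert - r = g .
\]
Thus $W^{\mu}(P)$ is nonempty for some Prym variety $P$ of this cover, although its expected dimension is negative. Some restriction on $\mu$ in Theorem~\ref{Thm:Main} is therefore necessary.
\end{example}

\end{document}
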